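\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cm}{\operatorname{\mathsf{Cm}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\df}{\coloneqq}

\title{Betweenness algebras of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that it is undecidable whether a finite betweenness algebra can be represented in the Euclidean plane, or in any other convex set of dimension at least two. If a class of convex sets contains such a set, then its modal logic of betweenness is undecidable, has no finite axiomatization, and has no axiomatization by canonical formulas. This holds over all ordered fields, with or without the sufficiency operator, and applies in particular to elementary Euclidean geometry. Nevertheless, the modal logic of all real convex sets is recursively enumerable and canonical.
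\end{abstract}

\maketitle

\section{Introduction}

The modal study of ordered geometry \citep{AvB,vBB} rests on a binary operator which holds at a point when that point lies between points satisfying the two arguments. Algebraically, it sends two sets to the union of all segments joining them. Several geometric principles become short equations in this language; Pasch's axiom, for instance, yields associativity. \citet{DGM1} added a sufficiency operator, translated the basic axioms of betweenness into finitely many postulates for \emph{betweenness algebras}, and proved that these algebras are closed under canonical extensions. They left the axiomatization of subclasses for later work. Our subject is the subclasses which come from geometry itself, and we ask whether their postulates can be completed in the same manner.

\citet{DGM2} represented all betweenness algebras over ternary frames, which need not be betweenness frames, and \citet{GZ} axiomatized the hybrid logic of strict betweenness on the line. In the plane there are negative results for other languages. The first-order theory of betweenness on $\R^2$ with a free unary predicate is $\Pi^1_1$-hard \citep{KMV}, and the two-sorted modal logic of incidence and parallelism in affine planes is not finitely axiomatizable \citep{HoHu}. \citet{Knu} proved the undecidability of every associative modal logic valid in $\langle 2^\omega,\cup\rangle$. That frame refutes the equation $y\cdot f(\one,-f(\one,y))=\zero$, which the segment operator $f$ satisfies, so his theorem does not cover the logics considered here.

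We prove that, from dimension two on, the postulates cannot be completed by finitely many axioms, nor by infinitely many canonical ones, and that representability of finite algebras is undecidable. These are the geometric counterparts of the theorems of \citet{Monk}, \citet{HV} and \citet{HH} on relation algebras. They hold for all classes of convex sets with a member of dimension at least two, including classes whose logic is recursively enumerable.

Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:schemes} we turn finite colourings of rational vector spaces into finite algebras of subsets of the plane. In Section~\ref{sec:fans} we recover information about the colouring from an arbitrary convex set. Section~\ref{sec:tilings} encodes tilings by such colourings, and Section~\ref{sec:main} derives undecidability and the absence of finite axiomatizations (Theorem~\ref{th:main}). Canonical axioms are ruled out in Section~\ref{sec:canonical} (Theorem~\ref{th:canonical}). In Section~\ref{sec:real} we show that the logic of all real convex sets is recursively enumerable and canonical (Theorem~\ref{th:real}). Section~\ref{sec:summary} lists some remaining questions.

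Throughout, the indices $0,1,2$ are read modulo $3$. For unexplained notions of modal logic and its algebraic semantics we refer to \citet{BRV}.

\section{Convex sets and their complex algebras}\label{sec:prelim}

A \emph{PS-algebra} $\langle A,f,g\rangle$ is a Boolean algebra with two binary operations such that $f$ and $-g$ are normal and additive in each argument. A \emph{betweenness algebra}, or \emph{b-algebra}, is a non-trivial PS-algebra in which $f$ and $g$ are commutative and
\begin{gather*}
x\leq f(x,x),\qquad y\cdot f(x,z)\leq f(x\cdot f(x,y),z),\\
f(x,g(x,-y)\cdot y)\leq y,\qquad x\neq\zero\neq y\rightarrow g(x,y)\leq f(x,y).
\end{gather*}

By a \emph{convex set} we mean a non-empty convex subset $K$ of a vector space over an ordered field. It has \emph{dimension at least two} if it contains three non-collinear points. Writing $[x,y]$ for the closed segment, we let $\Cm(K)\df\langle 2^K,f,g\rangle$, where
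\[
f(X,Y)\df\bigcup_{x\in X,\,y\in Y}[x,y],\qquad
g(X,Y)\df K\cap\bigcap_{x\in X,\,y\in Y}[x,y].
\]
This is the full complex algebra of the betweenness relation of $K$, and it is a b-algebra \citep{DGM1}. An algebra is \emph{representable in $K$} if it embeds into $\Cm(K)$.

\begin{definition}
An equation is \emph{modal} if $g$ does not occur in it. A \emph{law of convexity} is a modal equation which holds in $\Cm(K)$ for every convex set $K$.
\end{definition}

We identify the modal logic of a class of convex sets with the set of modal equations true in their complex algebras. Note that in $\Cm(K)$ we have $f(\one,Y)=\one$ for all $Y\neq\emptyset$.

The \emph{canonical extension} of a PS-algebra is based on the power set of its set of ultrafilters. Its operation $f$ is induced by the relation in which $\mathcal{V}$ lies between $\mathcal{U}$ and $\mathcal{W}$ if and only if $f[\mathcal{U}\times\mathcal{W}]\subseteq\mathcal{V}$. We shall not need the extension of $g$. A sentence is \emph{canonical} if it is preserved by canonical extensions.

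\section{Schemes and their representation in a triangle}\label{sec:schemes}

\begin{definition}
A \emph{scheme} $S$ consists of a set $C$ of \emph{colours}, an element $0\in C$, an involution $-$ of $C$ fixing $0$, and a set $\Lambda\subseteq C^3$. We require that $\Lambda$ be closed under permutations and under negating all three entries, and that $(0,\alpha,\beta)\in\Lambda$ if and only if $\beta=-\alpha$.

The scheme is \emph{linear} if there are a countable $\Q$-vector space $G$ and a surjection $\kappa\colon G\to C$, preserving $0$ and $-$, such that for all $u\in G$ and $\beta,\gamma\in C$
\[
(\kappa(u),\beta,\gamma)\in\Lambda\iff
(\exists v,w\in G)\,\bigl(u+v+w=0,\ \kappa(v)=\beta,\ \kappa(w)=\gamma\bigr).
\]
\end{definition}

We now attach an algebra to every scheme. Most of its atoms are triples of colours, as in the coding of relation algebras in three-dimensional modal logics by \citet{HHK}.

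\begin{definition}
The \emph{cells} of $S$ are the following, where $i\in\{0,1,2\}$:
\begin{enumerate}
\item the \emph{outer} cell $\so$;
\item the \emph{corners} $\sv_i$, with support $\{i\}$;
\item the \emph{side} cells $(i,\alpha)$ for $\alpha\in C$, with support $\{i+1,i+2\}$ and $i$-th colour $\alpha$;
\item the \emph{inner} cells $\lambda\in\Lambda$, with support $\{0,1,2\}$ and $i$-th colour $\lambda_i$ for each $i$.
\end{enumerate}
If $a=\so$ or $b=\so$, then $a*b$ is the set of all cells. Otherwise, $a*b$ consists of the cells $d\neq\so$ such that $\supp d=\supp a\cup\supp b$ and, if one of $a,b$ is $\sv_i$ and the other has an $i$-th colour, then $d$ has the same $i$-th colour.

The algebra $\frA(S)$ is the power set algebra of the set of cells with
\[
f(X,Y)\df\bigcup_{a\in X,\,b\in Y}\bigl(\{a,b\}\cup(a*b)\bigr).
\]
We put $g(X,Y)\df\one$ if $X$ or $Y$ is empty, and otherwise
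\begin{equation}\label{eq:g}
g(X,Y)\df\begin{cases}
f(X,Y)&\text{if each of $X$, $Y$ is a single corner,}\\
X&\text{if only $X$ is a single corner,}\\
Y&\text{if only $Y$ is a single corner,}\\
\emptyset&\text{if neither is.}
\end{cases}
\end{equation}
\end{definition}

The representation depends on a logarithm under which $t$ and $1-t$ behave independently.

\begin{lemma}\label{lem:rho}
Let $F$ be an ordered field and $H$ a countable $\Q$-vector space. There is a homomorphism $\rho\colon\langle F_{>0},\cdot\rangle\to\langle H,+\rangle$ such that for all $h,h'\in H$ there is $t$ with $0<t<1$, $\rho(t)=h$ and $\rho(1-t)=h'$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem we can choose integers $N_n\geq 3$ successively so that each of $N_n$ and $N_n-1$ has a prime factor dividing no $N_m(N_m-1)$ with $m<n$. The numbers $1/N_n$ and $1-1/N_n$ then freely generate an abelian group. Send the $n$-th such pair to the $n$-th element of an enumeration of $H^2$. Since $H$ is divisible, the resulting homomorphism extends to $F_{>0}$.
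\end{proof}

Let $S$ be linear, with colouring $\kappa\colon G\to C$, and let $K$ be a convex set of dimension at least two over $F$. Take $\rho=(\rho',\rho'')\colon F_{>0}\to G\times\Q$ from Lemma~\ref{lem:rho}. Choose a closed triangle $\Delta$ in the relative interior of a larger triangle contained in $K$, and put $O\df K\setminus\Delta$.

We write points of $\Delta$ in homogeneous barycentric coordinates $x=(x_0,x_1,x_2)$ with $x_i\geq0$. Thus $x\in[y,z]$ if and only if $x$ is one of $y,z$, or $x=y+z$ for suitable representatives.

Define $\pi_S(x)\df\so$ for $x\in O$. For $x\in\Delta$, let $\pi_S(x)$ be the cell with support $\{i\mid x_i\neq0\}$ whose $i$-th colour is
\[
\kappa\bigl(\rho'(x_{i+1}/x_{i+2})\bigr)\quad\text{whenever } x_{i+1}x_{i+2}\neq0.
\]
For an inner point the three ratios have product $1$, so their colours form a member of $\Lambda$. Since $\rho'$ is onto and $S$ is linear, $\pi_S$ maps $K$ onto the set of cells.

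For use in Section~\ref{sec:canonical}, we give each inner point the \emph{label} $\rho''(x_0x_1/x_2^2)$. A \emph{piece} is either $O$ or a class of all points of $\Delta$ with a given support and given values $\rho(x_i/x_j)$. Both $\pi_S$ and the label are constant on pieces.

\begin{lemma}\label{lem:triangle}
\begin{enumerate}
\item Let $a,b\neq\so$ and $x\in\Delta$. Then $x=y+z$ for some $y,z$ with $\pi_S(y)=a$ and $\pi_S(z)=b$ if and only if $\pi_S(x)\in a*b$. In this case, those of $y,z$ which are inner can be given arbitrary labels.
\item $f(O,Y)=K$ for every non-empty union of pieces $Y$.
\item Formula \eqref{eq:g} holds in $\Cm(K)$ for all non-empty unions of pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The support of $y+z$ is the union of the supports, and adding a multiple of the $i$-th corner does not change $x_{i+1}/x_{i+2}$. This proves one direction.

For the other, let $J\df\supp a\cap\supp b$. Outside $J$ we must put $y_i\df x_i$ for $i\in\supp a$, and $z_i\df x_i$ for $i\in\supp b$; call these coordinates fixed. For $i\in J$ we put $y_i\df t_ix_i$ and $z_i\df(1-t_i)x_i$. By Lemma~\ref{lem:rho}, the values $\rho(y_i)$ and $\rho(z_i)$ can be prescribed independently. So it is enough to find suitable values for $y$, the case of $z$ being the same.

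If at most one coordinate of $y$ is fixed, take any point with cell $a$, scale it to agree with that coordinate, and copy its values of $\rho$. If two are fixed, then $b$ is the remaining corner $\sv_i$, and $y$ already has the $i$-th colour of $a$. This suffices when $a$ is a side cell. When $a$ is an inner cell $\lambda$, linearity gives $v,w$ of colours $\lambda_{i+1},\lambda_{i+2}$ with $\rho'(x_{i+1}/x_{i+2})+v+w=0$, and we prescribe $\rho'(y_i)\df\rho'(x_{i+2})-v$. Finally, if $a$ is inner then $J\neq\emptyset$, and varying $\rho''(y_i)$ for one $i\in J$ produces every label.

(2) Clearly, $O\subseteq f(O,Y)$. Any segment in $\Delta$ can be prolonged into $O$ at both ends. Since $Y$ meets $\Delta$ or contains $O$, we get $\Delta\subseteq f(O,Y)$.

(3) Below every $\delta>0$ there is an element of the kernel of $\rho$, namely $t\delta$ with $t<1$ and $\rho(t)=-\rho(\delta)$. Hence, the closure of a piece in $\Delta$ contains all corners in its support. In particular, the only one-point pieces are the corners.

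Suppose that $X$ and $Y$ are not both single corners. By symmetry we may assume that $Y$ is not a single corner, and that $O\subseteq Y$ or $X\subseteq\Delta$. It suffices to show $\bigcap_{y\in Y}[x,y]=\{x\}$ for every $x\in X$. If the intersection contains $z\neq x$, then $Y$ lies on the closed ray from $z$ pointing away from $x$. As $O$ is not collinear, both $Y$ and $X$ lie in $\Delta$. The closure of $Y$ contains two corners, so the ray contains a side of $\Delta$. Then $x$ is on the line of that side but not on the side, which contradicts $x\in\Delta$.
\end{proof}

The lemma shows that taking inverse images under $\pi_S$ preserves $f$ and $g$. Thus we have

\begin{theorem}\label{th:rep}
If $S$ is a linear scheme, then $\frA(S)$ is a b-algebra which is representable in every convex set of dimension at least two.
\end{theorem}

\section{Fans}\label{sec:fans}

We need a partial converse of Theorem~\ref{th:rep} which uses only $f$ and assumes nothing about dimension. In particular, we may not suppose that corners are represented by points.

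\begin{definition}
A \emph{fan} over a scheme $S$ has distinct nodes of three sorts: a \emph{hub} $q$, a \emph{path} $p_0,\dots,p_n$ with $n\geq1$, and \emph{side nodes} $s_r$ for some, possibly no, $r\leq n$. The edges of the triangles $qp_rp_{r+1}$ and $qp_rs_r$ have colours $\nu(x,y)=-\nu(y,x)$, and each such triangle $xyz$ is \emph{consistent}, that is,
\[
(\nu(y,z),\nu(z,x),\nu(x,y))\in\Lambda.
\]
A \emph{completion} extends $\nu$, subject to $\nu(x,y)=-\nu(y,x)$, to all edges with at most one side node, so that every triangle with at most one side node is consistent.
\end{definition}

For finite $S$, take variables $X_\lambda$ ($\lambda\in\Lambda$) and $V_0,V_1,V_2$, and consider the equations
\begin{gather}
X_\lambda\cdot X_\mu=\zero\quad(\lambda\neq\mu),\tag{E1}\label{E1}\\
X_\lambda\cdot f(V_i,V_j)=\zero,\tag{E2}\label{E2}\\
f(X_\lambda,V_i)=V_i+\textstyle\sum\{X_\mu\mid\mu_i=\lambda_i\}.\tag{E3}\label{E3}
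\end{gather}
Their conjunction can be written as a single equation $e=\zero$. Let $\varepsilon_S$ be the modal equation
\[
\prod_{\lambda\in\Lambda}f(\one,X_\lambda)\leq f(\one,e).
\]
It fails in $\frA(S)$, as we see by putting $X_\lambda\df\{\lambda\}$ and $V_i\df\{\sv_i\}$.

\begin{theorem}\label{th:fans}
Let $S$ be a finite scheme. If $\varepsilon_S$ is not a law of convexity, then every fan over $S$ has a completion.
\end{theorem}
\begin{proof}
In some convex set $K$ there are sets satisfying \eqref{E1}--\eqref{E3} with all $X_\lambda$ non-empty. The $V_i$ are non-empty by \eqref{E3}, and disjoint from $X\df\bigcup_\lambda X_\lambda$ by \eqref{E2}. Represent $x\in K$ by the vectors $(t,tx)$ with $t>0$, and say that a vector lies in a subset of $K$ if its point does. Fix a fan. We proceed in three steps.

\emph{Step 1: a walk along the fan.} For $r=0,\dots,n$ in turn, list the triples
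\begin{gather*}
(q,p_r,s_r),\ (q,p_r,q),\ (p_r,p_r,q),\ (p_r,q,q),\\
(p_r,q,p_r),\ (q,q,p_r),\ (q,p_{r+1},p_r),
\end{gather*}
omitting the first if there is no $s_r$, and the last if $r=n$. Number the whole list from $0$ to $m$. With $\nu(x,x)\df0$, each triple $(x,y,z)$ gives an element $(\nu(y,z),\nu(z,x),\nu(x,y))$ of $\Lambda$; call these $\lambda^0,\dots,\lambda^m$. The $k$-th triple differs from its predecessor in exactly one place $i_k$, so $\lambda^{k-1}$ and $\lambda^k$ agree at $i_k$.

Choose $x^0$ in $X_{\lambda^0}$. By \eqref{E3} we can write successively $x^{k-1}=x^k+w^k$, where $x^k$ lies in $X_{\lambda^k}$, and $w^k$ is zero or lies in $V_{i_k}$. We claim that
\begin{equation}\label{eq:sums}
x^m+\textstyle\sum_{k\in I}w^k\text{ lies in $X$ for every }I\subseteq\{1,\dots,m\}.
\end{equation}
Indeed, suppose that $x$ and $x+w^k+w^l$ lie in $X$, but $x+w^l$ does not. By \eqref{E3}, $x+w^l$ lies in $V_{i_l}$. Then $x+w^k+w^l$ lies in $f(V_{i_l},V_{i_k})$, contrary to \eqref{E2}. Now, when the $w^k$ are added to $x^m$ in the order $w^m,\dots,w^1$, all partial sums lie in $X$. We have just seen that this property survives exchanging two adjacent terms. So it holds for every order, which proves \eqref{eq:sums}.

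\emph{Step 2: colouring copies of the nodes.} Create a \emph{token} at time $0$ in each of the three places, and a token at time $k$ in place $i_k$ for $1\leq k\leq m$. The \emph{name} of a token is the node occupying its place at its time. Take one token from each place, with times $t_0,t_1,t_2$. By \eqref{eq:sums} and \eqref{E1}, the vector
\[
x^m+\textstyle\sum\{w^k\mid k>t_{i_k}\}
\]
lies in exactly one $X_\lambda$. Changing the token in place $i$ adds or removes only terms with $i_k=i$, so by \eqref{eq:sums} and \eqref{E3} it does not change $\lambda_i$. We may therefore put $\nu'(y,z)\df\lambda_i$ and $\nu'(z,y)\df-\lambda_i$ for the tokens $y,z$ in places $i+1,i+2$. Every triangle of tokens from three different places is then consistent. The three tokens current at time $k$ give the vector $x^k$, so on them $\nu'$ agrees with the colours of their names.

\emph{Step 3: identifying the copies.} We show by induction on time that namesakes in different places are joined by the colour $0$. A new token $z$ with an old name has a namesake $z'$ in the current triple, and $\nu'(z,z')=0$. If $y$ is an older namesake in the third place, the triangle $zz'y$ gives $\nu'(z,y)=0$. If $y\neq z'$ is in the place of $z'$, then the name is $q$, and it has already occurred in all three places. We then argue in the same way through a namesake in the third place.

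Consequently, the colour of a pair of tokens is unchanged when one of them is replaced by any namesake from the third place. Each node other than a side node has tokens in all three places, and a side node has just one token. So these replacements connect any two pairs with the same names, provided at most one name is a side node. Thus $\nu'$ induces an extension of $\nu$. It is a completion, since any triangle with at most one side node is named by tokens from three different places.
\end{proof}

\section{Tilings and linear schemes}\label{sec:tilings}

A \emph{tile set} is a finite set $T$ with two binary relations $R_1,R_2$. A \emph{tiling} is a map $\tau\colon\Z^2\to T$ with $(\tau(z),\tau(z+e_k))\in R_k$ for all $z$ and $k=1,2$, where $e_1,e_2$ are the unit vectors. By compactness, a tiling exists if all finite squares can be tiled. The tile sets without a tiling form a $\Sigma^0_1$-complete set \citep{Berger}.

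From \citet{HH} we take the idea of placing tiles on the edges between two chains attached to a common hub. The additional task is to realize this in a vector space, with finitely many colours even when the tiling is aperiodic.

\subsection{A structure with finitely many types}

We consider \emph{points} of two \emph{kinds}, $1$ and $2$. The \emph{type} of an ordered pair of points consists of their kinds and a \emph{mark}. For points of the same kind, the mark is one of \emph{equal}, \emph{next}, \emph{previous}, \emph{other} and \emph{blank}. For points of different kinds, it is a tile or \emph{blank}. A triple $(x,x',y)$ is \emph{forbidden} if $x,x'$ have kind $k$, the pair $(x,x')$ is marked \emph{next}, and $(x,y)$, $(x',y)$ are marked by tiles $t,t'$ with $(t,t')\notin R_k$.

Let $\tau$ be a tiling, and let $M$ be the set of points $(z,k)\in\Z^2\times\{1,2\}$, where $k$ is the kind. Mark $((z,k),(z',k))$ as \emph{equal}, \emph{next}, \emph{previous} or \emph{other} according as $z'-z$ is $0$, $e_k$, $-e_k$ or none of these. Mark the pair of $(z,1)$ and $(z',2)$, in either order, by $\tau(z+z')$. Then $M$ has no forbidden triple. Translating the two kinds by opposite vectors is an automorphism of $M$. These automorphisms are transitive on each kind, and can move any finite set off any other finite set.

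A \emph{space} is a set of points with a family of subsets, called \emph{clouds}, each of which is a copy of $M$, and any two of which share at most one point. Distinct points in a common cloud are \emph{joined} and inherit their mark from it. All other pairs of distinct points are \emph{blank}, and each $(x,x)$ is marked \emph{equal}. We require that there be no forbidden triple.

The \emph{objects} of a space are its points and clouds. They have three \emph{sorts}: clouds, and points of either kind. The type of a pair consisting of a cloud $h$ and a point $x$, in either order, is the set of types of the pairs $(x,y)$ with $y\in h$. It shows whether $x\in h$; and if $x\in h$, it depends only on the kind of $x$.

\begin{lemma}\label{lem:space}
There is a countable space, with at least one cloud, which has the following property. Let $x',y',z'$ be objects, at most one of them a cloud, and let $(x,y)$ have the same sorts and type as $(x',y')$. Then there is $z$ of the sort of $z'$ such that $(x,z)$ and $(y,z)$ have the types of $(x',z')$ and $(y',z')$.
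\end{lemma}
\begin{proof}
We start with a single cloud and meet the countably many requirements one at a time. At each step we add finitely many clouds, each containing at most one old point. Hence, types of old pairs never change, and at each stage a point outside a cloud is joined to only finitely many of its points.

To \emph{link} two points with a given mark is to add a cloud in which they have this mark, and whose other points are new. A triple of pairwise joined points which contains one of these other points lies in the linking cloud, and so is not forbidden. Linking with the mark \emph{blank} means doing nothing. We may assume $z'\notin\{x',y'\}$. Up to symmetry there are three cases.

\emph{All three objects are points.} Add a point $z$, and link it to $x$ and $y$ as $z'$ is marked with $x'$ and $y'$ (once, if $x=y$). The only triple to check is $xyz$, and it is a copy of $x'y'z'$.

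\emph{$x'$ is a cloud.} If $z'\in x'$, then the type of $(y',z')$ is a member of the type of $(x',y')$, so a suitable $z\in x$ exists already. Otherwise, let $W$ be the finite set of points of $x'$ joined to $z'$. Choose an isomorphism $\varphi\colon x'\to x$ such that $\varphi(y')=y$ if $y'\in x'$, and such that no point of $\varphi[W]$ is joined to $y$ if $y'\notin x'$. Add a point $z$ and link it to each $\varphi(w)$, for $w\in W$, as $z'$ is marked with $w$. If $y'\notin x'$, link it also to $y$ as $z'$ is marked with $y'$. Outside the linking clouds, the new triples of pairwise joined points have the form $z\varphi(w)\varphi(w')$. They are copies of the triples $z'ww'$.

\emph{$z'$ is a cloud.} If $x',y'$ are distinct points of $z'$, then $x$ and $y$ are joined, and we take their cloud. Otherwise, extend $x'\mapsto x$, $y'\mapsto y$ to an injection $\varphi$ on $z'\cup\{x',y'\}$ whose other values are new points. Make $z\df\varphi[z']$ a cloud by means of $\varphi$. For each of $x',y'$ outside $z'$, link its image to the new points of $z$ so that $\varphi$ preserves all marks. Every new triple of pairwise joined points lies in a linking cloud or in the range of $\varphi$, so none is forbidden.
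\end{proof}

\subsection{Passing to a vector space}

Fix such a space. Let $U_0$ be its set of objects, and $U_1=U_2$ its set of points. A \emph{tuple} is a family $(x_i)_{i\in J}$ with $J\subseteq\{0,1,2\}$ and $x_i\in U_i$. Its \emph{profile} records the \emph{domain} $J$, the sorts of the entries, and the types of their pairs. We have:
\begin{quote}
(Ext) If two tuples have the same profile, then every extension of the first has the same profile as some extension of the second.
\end{quote}
To see this, add one entry at a time. For empty tuples the claim is trivial, and for pairs it is Lemma~\ref{lem:space}. For a single point $x$ apply the lemma to $(x,x)$. For a single cloud $x$ apply it to $(x,y)$, where $y\in x$ has kind $1$.

Choose maps $\sigma_i\colon\Q\setminus\{0\}\to U_i$ with $\sigma_i(-a)=\sigma_i(a)$ such that, for all $a\neq0$ and $x,y\in U_i$, there is $b\notin\{0,a\}$ with $\sigma_i(b)=x$ and $\sigma_i(a-b)=y$. There are countably many requirements, and each can be met on two unused pairs $\pm b$, $\pm(a-b)$; the remaining values are arbitrary.

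The tuple of $u\in\Q^3$ is $(\sigma_i(u_i))_{u_i\neq0}$, and we let $\kappa(u)$ be its profile. The scheme $S_\tau$ has the values of $\kappa$ as colours, the empty profile as $0$, the identity as involution, and
\[
\Lambda\df\{(\kappa(u),\kappa(v),\kappa(w))\mid u+v+w=0\}.
\]

\begin{lemma}\label{lem:linear}
$S_\tau$ is a finite linear scheme.
\end{lemma}
\begin{proof}
There are finitely many profiles, and the scheme axioms are immediate. Let $u+v+w=0$ and $\kappa(u')=\kappa(u)$. We need $v',w'$ with the colours of $v,w$ and with $u'+v'+w'=0$.

Let $I$ be the set of indices at which $u,v,w$ are all non-zero. At any other index, either all three vanish, or exactly two are non-zero and these have the same image under $\sigma_i$. Extend the tuple of $u$ to a tuple $x$ by adding $\sigma_i(v_i)$ wherever $u_i=0\neq v_i$. By (Ext), the tuple of $u'$ extends to some $x'$ with the profile of $x$. Outside $I$, the tuples of $v$ and $w$ are restrictions of $x$. So (Ext) gives tuples $y,z$ with profiles $\kappa(v),\kappa(w)$ which are restrictions of $x'$ outside $I$.

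For $i\in I$, choose $v'_i,w'_i$ with sum $-u'_i$ and images $y_i,z_i$. For $i\notin I$ with $u_i\neq0$, replace the non-zero one of $v_i,w_i$ by $-u'_i$. If $u_i=0\neq v_i$, choose $v'_i=-w'_i$ with image $x'_i$. Let all other coordinates be zero. Then $v',w'$ have the tuples $y,z$, as required.
\end{proof}

\subsection{Recovering a tiling}

All conceivable profiles belong to a finite set which can be computed from $T$ without knowing a tiling. Call a triple of profiles \emph{proper} if their domains are $\{0,1\}$, $\{0,2\}$ and $\{1,2\}$. We read it as a description of three objects $x_0,x_1,x_2$.

\begin{definition}
A \emph{$T$-scheme} is a scheme whose colours are profiles, with the empty profile as $0$ and the identity as involution, which satisfies the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item In a triple from $\Lambda$, no index belongs to exactly one of the three domains.
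\item In every proper triple from $\Lambda$ the sorts agree, and:
\begin{itemize}
\item two points marked \emph{equal} have the same type with the third object;
\item if $x_0$ is a cloud containing $x_1$ and $x_2$, and these have different kinds, then $(x_1,x_2)$ is marked by a tile;
\item the three objects do not form a forbidden triple in any order.
\end{itemize}
\item For $k,i\in\{1,2\}$ there are colours $h_{k,i}$ with domain $\{0,i\}$, describing a cloud which contains a point of kind $k$, such that $\Lambda$ contains:
\begin{enumerate}[label=(\alph*)]
\item $(h_{k,1},h_{k,2},\gamma)$ for each $k$ and each profile $\gamma$ with domain $\{1,2\}$ describing points of kind $k$ marked \emph{equal}, \emph{next} or \emph{previous};
\item $(h_{1,1},h_{2,2},\gamma)$ for some $\gamma$ with domain $\{1,2\}$;
\item for each $k$, some $(h_{k,k},\beta,\gamma)$ where $\beta$ has domain $\{0\}$, and $\gamma$ has domain $\{0,k\}$ and describes equal points of kind $k$.
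\end{enumerate}
\end{enumerate}
\end{definition}

There are finitely many $T$-schemes, and their list is computable from $T$.

\begin{lemma}\label{lem:tiling}
\begin{enumerate}
\item If $\tau$ is a tiling for $T$, then $S_\tau$ is a $T$-scheme.
\item If $S$ is a $T$-scheme and every fan over $S$ has a completion, then $T$ has a tiling.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Condition (T1) is clear. The proper triples in $\Lambda$ come from vectors $(a,-b,0)$, $(-a,0,c)$, $(0,b,-c)$. Thus they are exactly the descriptions of actual triples in $U_0\times U_1\times U_2$, which gives (T2), (T3a) and (T3b). For (T3c), take a cloud $h$ and a point $x\in h$ of kind $k$. Take $u,w$ whose tuples have domain $\{0,k\}$ and entries $(h,x)$ and $(x,x)$, respectively, with $w_k=-u_k$. Then $u+w$ is non-zero exactly at the index $0$.

(2) For $n\geq1$, form a fan with hub $q$, with the path
\[
p^1_0,\ m^1_0,\ p^1_1,\ m^1_1,\ \dots,\ p^1_n,\ p^2_0,\ m^2_0,\ p^2_1,\ m^2_1,\ \dots,\ p^2_n,
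\]
and with a side node $s^k_r$ at each $p^k_r$. Give $p^k_r$ the \emph{axis} $k$, give $m^k_r$ the axis $3-k$, and give $q$ and the side nodes the axis $0$. Colour $qp^k_r$ by $h_{k,k}$, and $qm^k_r$ by $h_{k,3-k}$. Using (T3a), mark $(p^k_r,m^k_r)$ as \emph{equal} and $(m^k_r,p^k_{r+1})$ as \emph{next}. Colour $p^1_np^2_0$ by the $\gamma$ of (T3b). Colour $qs^k_r$ and $p^k_rs^k_r$ by the $\beta$ and $\gamma$ of (T3c). Take a completion.

We claim that an edge between different axes $i,j$ has domain $\{i,j\}$. We use (T1) throughout. By induction along the path, no edge between path nodes has $0$ in its domain. If their axes differ, the triangle with $q$ shows that the domain contains both $1$ and $2$. Next, let $s$ be the side node at $p$, and let $y\neq p$ be a path node with axis $j$. The triangle $sqy$ shows that the domain of $sy$ contains $j$ and is included in $\{0,j\}$. The triangle $spy$ shows that it contains $0$. This proves the claim.

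Hence, (T2) applies to every triangle with three different axes. By the triangle $qp^1_ip^2_j$, the edge $p^1_ip^2_j$ is marked by a tile $\tau(i,j)$. Let $i<n$ and $s\df s^1_i$. The triangle $sp^1_im^1_i$ shows that $(s,m^1_i)$ is marked \emph{equal}. Then $sp^1_{i+1}m^1_i$ shows that $(s,p^1_{i+1})$ is marked \emph{next}, and $sp^1_ip^2_j$ shows that $(s,p^2_j)$ is marked by $\tau(i,j)$. Since $sp^1_{i+1}p^2_j$ is not forbidden, $(\tau(i,j),\tau(i+1,j))\in R_1$. The argument for $R_2$ is symmetric, using $s^2_j$. So every finite square can be tiled.
\end{proof}

\section{Undecidability and finite axiomatizations}\label{sec:main}

\begin{theorem}\label{th:main}
Let $K$ be a convex set of dimension at least two. Let $\mathbf{C}$ be a class of PS-algebras which contains every finite algebra representable in $K$, and which satisfies all laws of convexity. Then:
\begin{enumerate}
\item the set of finite b-algebras in $\mathbf{C}$ is not recursively enumerable;
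\item $\mathbf{C}$ is not finitely axiomatizable;
\item the set of modal equations true in $\mathbf{C}$ is $\Sigma^0_1$-hard.
\end{enumerate}
The same holds if all algebras are replaced by their $g$-free reducts.
\end{theorem}
\begin{proof}
For a tile set $T$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T$ has a tiling;
\item $\frA(S)$ is a b-algebra in $\mathbf{C}$ for some $T$-scheme $S$;
\item $\varepsilon_S$ fails in $\mathbf{C}$ for some $T$-scheme $S$.
\end{enumerate}
Indeed, (i) implies (ii) by Lemmas~\ref{lem:linear} and~\ref{lem:tiling}(1) and Theorem~\ref{th:rep}. Since $\frA(S)$ refutes $\varepsilon_S$, (ii) implies (iii). If (iii) holds, then $\varepsilon_S$ is not a law of convexity, and (i) follows from Theorem~\ref{th:fans} and Lemma~\ref{lem:tiling}(2).

The finite list of $T$-schemes is computable, and (i) is not recursively enumerable. This proves (1). Finitely many axioms can be checked effectively in a finite algebra, so (2) follows. The conjunction of the $\varepsilon_S$ over all $T$-schemes is equivalent to one modal equation, which holds in $\mathbf{C}$ exactly when $T$ has no tiling. This proves (3). The argument is unchanged for reducts.
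\end{proof}

Applying the theorem to generated varieties we obtain

\begin{corollary}\label{cor:logic}
If a class of convex sets has a member of dimension at least two, then its modal logic is undecidable and not finitely axiomatizable. The same is true of the equational theory of its complex algebras with both $f$ and $g$.
\end{corollary}

Over the reals, the bound on the dimension is exact.

\begin{corollary}
Let $K$ be a real convex set. Representability in $K$ of finite b-algebras is decidable if and only if $K$ is contained in a line.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{th:main}(1). If $K$ is an interval, then representability of a given finite algebra is expressed by an existential monadic second-order sentence about $\langle\R,<\rangle$, with a set variable for each atom. The truth of such sentences is decidable \citep{BG}.
\end{proof}

\section{Canonical axiomatizations}\label{sec:canonical}

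Theorem~\ref{th:main} leaves room for an infinite list of well-behaved axioms, such as Sahlqvist formulas. To exclude this, we combine Sections~\ref{sec:schemes} and~\ref{sec:fans} with the graph method of \citet{HV}.

Graphs are undirected, and we allow loops. A homomorphism $\theta$ of graphs is a \emph{bounded morphism} if every neighbour of $\theta(x)$ is the image of a neighbour of $x$.

\begin{theorem}[\citealp{HV}]\label{th:HV}
For every $m$ there are finite loopless graphs $\Gamma_n$, $n\in\omega$, of chromatic number greater than $m$, and surjective bounded morphisms $\Gamma_{n+1}\to\Gamma_n$, whose inverse limit is $2$-colourable.
\end{theorem}

\begin{definition}
For a graph $\Gamma$, the scheme $S(\Gamma)$ has the colours $0$ and $(x,k,\pm)$, where $x$ is a vertex and $k\in\{1,2,3\}$ is called the \emph{shade}. The involution changes the sign. The set $\Lambda$ contains the permutations of all $(0,\alpha,-\alpha)$. It contains a triple of non-zero colours if and only if
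\begin{enumerate}
\item both signs occur in it, and
\item the shades are not all equal, or the vertices of two of its three entries are adjacent.
\end{enumerate}
We write $\frA(\Gamma)$ for $\frA(S(\Gamma))$, and $\varepsilon$ for $\varepsilon_{S(E)}$, where $E$ is the loopless graph consisting of one edge.
\end{definition}

A homomorphism of graphs induces maps on colours and on cells, which we denote by the same letter.

\begin{lemma}\label{lem:graphs}
\begin{enumerate}
\item $\varepsilon$ is a law of convexity.
\item If $\Gamma$ is finite and has a loop, then $S(\Gamma)$ is linear.
\item If $\theta\colon\Gamma\to\Gamma'$ is a surjective bounded morphism, then $\theta^{-1}$ embeds $\frA(\Gamma')$ into $\frA(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take positive colours $\alpha,\beta$ of $S(E)$ with different shades, and a fan without side nodes in which $\nu(q,p_r)=\alpha$ and $\nu(p_r,p_{r+1})=\beta$. In a completion, $\nu(p_r,p_s)$ is positive for all $r<s$, by induction on $s-r$. If the path is long enough, Ramsey's theorem yields a consistent triangle with colours $\gamma,\gamma,-\gamma$, where $\gamma\neq0$. This is impossible since $E$ has no loop. Now apply Theorem~\ref{th:fans}.

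(2) Let $\ell$ be a vertex with a loop. Starting from $\{0\}$, we build a chain of coloured countable $\Q$-subspaces of $\R$. We maintain that the colouring preserves $-$ and signs, and that every triple with sum zero has its colours in $\Lambda$.

Suppose that $u$ is in the current space $G$ and $(\kappa(u),\beta,\gamma)\in\Lambda$. If $\beta$ or $\gamma$ is $0$, witnesses exist already. Otherwise, we can choose a real $v\notin G$ such that $v$ and $w\df-u-v$ have the signs of $\beta$ and $\gamma$. Colour $\pm v$ by $\pm\beta$, and $\pm w$ by $\pm\gamma$. Give every other new element of $G+\Q v$ the default colour $(\ell,k,\pm)$ of its sign, where $k$ is a fixed shade different from those of $\beta$ and $\gamma$.

Consider a triple of non-zero elements with sum zero and with a new entry. Both signs occur, and at least two entries are new. If one new entry has the default colour, then another has either the default colour or a different shade, so the colours are in $\Lambda$. If none has, then the triple is a permutation of $\pm(u,v,w)$. Thus the invariant is kept. Meeting all requirements in countably many steps gives the required colouring.

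(3) Let $\lambda'$ be an inner cell of $S(\Gamma')$, and let $\theta(\alpha)=\lambda'_i$. Then $\lambda'$ has a preimage $\lambda$ with $\lambda_i=\alpha$. Indeed, at most one edge of $\Gamma'$ has to be lifted, with at most one end prescribed. It follows that $\theta$ is onto on cells, and that $\theta(d)\in a'*b'$ if and only if $d\in a*b$ for some preimages $a,b$ of $a',b'$. So $\theta^{-1}$ is injective and preserves $f$. It preserves $g$ because each corner is its own only preimage.
\end{proof}

\begin{lemma}\label{lem:filtration}
Let $K$ be a convex set of dimension at least two, and let $\psi$ be a universal sentence true in $\Cm(K)$. There is $m$ such that $\frA(\Gamma)\models\psi$ for every finite loopless graph $\Gamma$ of chromatic number greater than $m$.
\end{lemma}
\begin{proof}
Let $\psi$ have $N$ subterms, and put $m\df2^{36N}$. Fix an assignment in $\frA(\Gamma)$, and let $\mathcal{X}$ be the set of values of the subterms. Call colours $\alpha,\beta$ \emph{alike} if, for all $X\in\mathcal{X}$, all $i$ and all supports $J$, the set $X$ contains a cell with support $J$ and $i$-th colour $\alpha$ exactly when it contains one with support $J$ and $i$-th colour $\beta$. There are at most $2^{6N}$ classes of colours.

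Identify vertices $x,y$ if each of the six colours $(x,k,\pm)$ is alike to the corresponding $(y,k,\pm)$. Let $\theta\colon\Gamma\to\Gamma'$ be the quotient map, where two classes are adjacent if some of their members are. There are at most $m$ classes, so $\Gamma'$ has a loop, and $S(\Gamma')$ is linear. Write $\pi'$ for $\pi_{S(\Gamma')}$.

Every edge of $\Gamma'$ lifts, so $\theta$ is onto on cells. Define a map $\pi$ from $K$ to the cells of $S(\Gamma)$, with $\theta\circ\pi=\pi'$, as follows. For each inner cell $\lambda'$ fix a surjection from $\Q$ onto $\theta^{-1}(\lambda')$, and apply it to the labels of the points with cell $\lambda'$. For every other cell, use one fixed preimage.

Only side cells can be missed by $\pi$, and two side cells with the same image under $\theta$ belong to the same members of $\mathcal{X}$. Hence, $\pi^{-1}$ is injective on $\mathcal{X}$, and there it preserves and reflects being empty and being a single corner. By Lemma~\ref{lem:triangle}(2),(3), it remains to show that $\pi^{-1}$ preserves $f(X,Y)$ for non-empty $X,Y\in\mathcal{X}$ which omit $\so$.

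By Lemma~\ref{lem:triangle}(1), including the freedom to choose labels, a point $x$ is in $f(\pi^{-1}[X],\pi^{-1}[Y])$ if and only if $\pi(x)\in X\cup Y$ or
\[
\theta(\pi(x))\in\theta(a)*\theta(b)\quad\text{for some }a\in X,\ b\in Y.
\]
The displayed condition is equivalent to $\pi(x)\in a*b$ for some $a\in X$, $b\in Y$. The only case to check is, up to symmetry, that $b=\sv_i$ and $a$ has an $i$-th colour. This colour is then alike to the $i$-th colour of $\pi(x)$. So $X$ contains a cell with the support of $a$ and the $i$-th colour of $\pi(x)$, and we use it in place of $a$.

Thus, the assignment transfers to $\Cm(K)$ without changing the truth value of any equation in $\psi$.
\end{proof}

\begin{theorem}\label{th:canonical}
Let $K$ be a convex set of dimension at least two. For every universal sentence $\psi$ true in $\Cm(K)$, there is a b-algebra which satisfies $\psi$ and whose canonical extension refutes the law of convexity $\varepsilon$.
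\end{theorem}
\begin{proof}
We may assume that $\psi$ includes the axioms of b-algebras. Take $m$ from Lemma~\ref{lem:filtration}, and graphs $\Gamma_n$ from Theorem~\ref{th:HV}. Bounded morphisms preserve and reflect being isolated, so we may delete all isolated vertices. By Lemma~\ref{lem:graphs}(3), the algebras $\frA(\Gamma_n)$ form a chain. Its union $\frB$ satisfies $\psi$.

Let $\Gamma$ be the inverse limit of the $\Gamma_n$. The ultrafilters of $\frB$ correspond to the compatible sequences $(a_n)$ of cells, and these are exactly the cells of $S(\Gamma)$. For the latter, note that if two of three entries are adjacent at every level, then the same two are adjacent at infinitely many levels, and hence at all of them.

In the canonical extension, $d$ lies between $a$ and $b$ if and only if $d_n\in\{a_n,b_n\}\cup(a_n*b_n)$ for all $n$. Again, one of the three alternatives holds at infinitely many levels, and hence at all of them. So the condition is equivalent to $d\in\{a,b\}\cup(a*b)$. Therefore, the canonical extension of $\frB$ and $\frA(\Gamma)$ have isomorphic $g$-free reducts.

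Neighbours can be lifted level by level, so $\Gamma$ has no isolated vertex. A $2$-colouring of $\Gamma$ is thus a surjective bounded morphism onto $E$. By Lemma~\ref{lem:graphs}(3), $\frA(E)$ embeds into $\frA(\Gamma)$, and $\frA(E)$ refutes $\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:canonical}
Let $\mathbf{C}$ be a class of PS-algebras which is closed under subalgebras, satisfies the laws of convexity, and contains $\Cm(K)$ for some $K$ of dimension at least two. Then $\mathbf{C}$ has no axiomatization by canonical first-order sentences. The same holds for $g$-free reducts. In particular, no modal logic in Corollary~\ref{cor:logic} can be axiomatized by Sahlqvist formulas.
\end{corollary}
\begin{proof}
Suppose there is such an axiomatization. By compactness, some finite conjunction $\delta$ of its members entails $\varepsilon$. The class $\mathbf{C}$ is elementary and closed under subalgebras, hence universal. So $\delta$ follows from a universal sentence $\psi$ true in $\mathbf{C}$. The algebra given by Theorem~\ref{th:canonical} satisfies $\delta$, and its canonical extension does not, a contradiction.
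\end{proof}

\section{The logic of real convex sets}\label{sec:real}

Validity in real convex sets involves quantification over arbitrary sets of points, so there is no evident reason for it to be recursively enumerable. However, when the dimension is not bounded, the operator $f$ cannot distinguish $\R$ from larger fields.

\begin{lemma}\label{lem:cone}
Let $K$ be a convex set over an ordered field $F\supseteq\R$. There is a real convex set $K'$ such that the $g$-free reduct of $\Cm(K)$ embeds into that of $\Cm(K')$.
\end{lemma}
\begin{proof}
Let $K'\df\{(t,tx)\mid t\in F_{>0},\ x\in K\}$, with scalars restricted to $\R$, and put $\pi(t,tx)\df x$. The surjection $\pi$ preserves betweenness. Conversely, if $x=(1-s)y+sz$ with $s\in F$ and $0<s<1$, then $(t,tx)$ is the midpoint of $2t(1-s)(1,y)$ and $2ts(1,z)$. If $x=y$ or $x=z$, we use $(t,tx)$ itself as an endpoint. Hence, $\pi^{-1}$ preserves $f$.
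\end{proof}

\begin{theorem}\label{th:real}
The modal logic of all real convex sets equals that of all convex sets over real closed fields. It is $\Sigma^0_1$-complete and canonical, but it has neither a finite nor a canonical axiomatization.
\end{theorem}
\begin{proof}
Suppose that a modal equation fails in a convex set $K$ over a real closed field. The failure is a first-order property of the structure consisting of the field, the vector space, $K$, and the sets assigned to the variables. Pass to a $(2^{\aleph_0})^+$-saturated elementary extension. Since the theory of real closed fields is complete, the new field contains a copy of $\R$. By Lemma~\ref{lem:cone}, the equation fails in a real convex set. This proves the first claim.

Validity is thereby reduced to provability in a recursively axiomatized first-order theory, so it is recursively enumerable. The betweenness frames of convex sets over real closed fields are closed under ultraproducts, up to isomorphism. The variety generated by the complex algebras of any such class of frames is closed under canonical extensions \citep{Gold}. The remaining claims follow from Theorem~\ref{th:main} and Corollary~\ref{cor:canonical}.
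\end{proof}

For fixed $n\geq2$, the second paragraph of the proof also applies to the spaces $F^n$ with $F$ real closed. These are the models of elementary Euclidean geometry \citep{TG}, so its modal logic has all the properties in the second sentence of Theorem~\ref{th:real}.

\section{Summary and further work}\label{sec:summary}

A single triangle is enough to make representability of finite betweenness algebras undecidable, and to exclude both finite and canonical axiomatizations. This remains so for elementary geometry and for the class of all real convex sets, although their logics are recursively enumerable and canonical. Our proofs leave the following questions open:
\begin{enumerate}
\item Is there a geometrically transparent infinite axiomatization of the logic in Theorem~\ref{th:real}? Can it be done with finitely many variables?
\item Theorem~\ref{th:fans} uses vector addition. Do the results extend to the class of all ordered planes, including the non-Desarguesian ones?
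\item Is every modal equation true in all real convex sets also true in all rational ones?
\end{enumerate}

\end{document}
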